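\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,mathtools,enumerate}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Sharp stability for transport densities and transport rays in Monge's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the solution of the optimal transport problem with cost $|x-y|$ depends on the marginals. Our main theorem gives, for every integrable datum, an explicit modulus of stability for the transport density, the optimal flow and the directions of the transport rays, under arbitrary perturbations in the distance $W_1$. For data of bounded variation, the density and the flow are weakly stable with exponent $1/2$, and the directions are stable in $L^2$ with exponent $1/4$. Both exponents are optimal. The marginals may overlap and need not be bounded from below. For a bounded source and a singular target, we obtain the optimal exponent $1/2$ when the supports are disjoint, and a logarithmic modulus in general.
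\end{abstract}

\section{Introduction}

Monge's problem asks for the cheapest way to move a probability measure $\mu$ onto another one $\nu$ when the cost is the distance travelled. Mass moves along segments, called transport rays or needles, on which a $1$-Lipschitz potential decreases with unit speed. This structure underlies the construction of optimal maps (see \cite{EG,Am}) and the needle decomposition in comparison geometry (see \cite{Kl}).

Optimal plans are not unique, because mass can be rearranged inside each ray. The canonical objects are the rays, the \emph{transport density}, which records how much mass passes through each region, and its vector-valued version, Beckmann's \emph{optimal flow}. The uniqueness of the transport density for absolutely continuous data is due to Feldman--McCann \cite{FM} and Ambrosio \cite{Am}. One absolutely continuous marginal is enough (see \cite[Chapter 4]{Sa}). By compactness, uniqueness implies weak continuity with respect to the data, but it gives no rate.

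Rates are well understood for strictly convex costs. For the quadratic cost, H\"older stability of potentials and maps was developed by Gigli \cite{Gi}, Berman \cite{Be} and Delalande--M\'erigot \cite{DM}. It was extended to Riemannian manifolds in \cite{KLM} and sharpened in \cite{Me}. Mischler--Trevisan \cite{MT} treated the costs $|x-y|^p$ for all $p>1$. These works leave open Monge's original case $p=1$, where the gradient of the potential no longer determines the destination of a point. To our knowledge, no rate was known for the transport density or the optimal flow.

In this paper we give such rates. Let $f=\mu-\nu$ be integrable and let $\omega_f$ be its $L^1$ modulus of continuity. We show that a perturbation of size $\kappa$ in $W_1$ changes the transport density and the optimal flow, in the bounded Lipschitz norm, by at most
\[ C\inf_{0<\eps\le1}\Big(\omega_f(\eps)+\frac{\kappa}{\eps}\Big). \]
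The same quantity bounds $\int|\nabla u-\nabla u'|^2|f|$, where $u$ and $u'$ are the two potentials (see Theorem \ref{th:main}). Nothing is assumed about the perturbed datum. If $\omega_f(t)=O(t^s)$ with $0<s\le1$, the rate is $\kappa^{s/(1+s)}$, and it is optimal for every $s$ (see Proposition \ref{pr:sharp}). For a bounded source and a possibly singular target, we obtain the optimal rate $\kappa^{1/2}$ if the supports are disjoint (see Theorem \ref{th:sep}). For a singular target meeting the source we only obtain a logarithmic modulus (see Theorem \ref{th:all}), and we do not claim that it is optimal.

Each proof for flows builds from the potential an approximate primitive of the test function along the rays. The value of any nearly optimal flow on the test function can then be read off from the marginals. Three ingredients have precedents. Comparing a potential with its translates is the device of regularity via duality \cite{Sa2}, and a related estimate appears in weak KAM theory \cite{Ev}. Lemma \ref{lem:dir} is an estimate on the gradient of a convex function of the kind used in \cite{CDM,Me}. The use of a non-smooth flow in Lemma \ref{lem:prim} resembles the duality method of \cite{BJM}.

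The article is organized as follows. Section 2 recalls flows, potentials and transport rays. Section 3 contains the proof of the main theorem. In Section 4 we consider singular targets, for which smoothing the potential is too costly and other primitives are needed. The appendix shows that the exponents are optimal.

\section{Preliminaries}

Throughout, $n\ge2$ and $B$ is the closed unit ball of $\R^n$. Any bounded set reduces to this case by scaling. The letter $C$ denotes constants depending only on $n$, and further dependence is shown by subscripts.

\subsection{Flows and potentials}

A \emph{datum} is a finite signed measure $f$ on $B$ with $f(B)=0$. We put
\[ \|f\|:=\max\Big\{\int u\,df \;\Big|\; u:\R^n\to\R \text{ is $1$-Lipschitz}\Big\}, \]
so that $\|\mu-\nu\|=W_1(\mu,\nu)$. A maximizer $u$ is called a \emph{potential}. After subtracting $u(0)$ and truncating between $\pm(2-|z|)_+$, we may assume that $|u|\le1$ and that $u$ vanishes outside $2B$. The \emph{deficit} of a $1$-Lipschitz function $w$ is $\delta(w):=\|f\|-\int w\,df$.

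\begin{definition}[Flow]
A \emph{flow} for $f$ is a finite $\R^n$-valued measure $v$ on $B$ such that
\[ -\int\nabla\varphi\cdot dv=\int\varphi\,df\qquad\text{for all }\varphi\in C^1(\R^n). \]
Its \emph{excess} is $\delta(v):=|v|(B)-\|f\|$. A flow $m$ is \emph{optimal} if $\delta(m)=0$, and then $|m|$ is called a \emph{transport density}.
\end{definition}

\begin{theorem}[Beckmann's problem, {\cite[\S4.2]{Sa}}]
Every flow has nonnegative excess, and every datum has an optimal flow.
\end{theorem}

For $\psi(z,p)=\chi(z)+\xi(z)\cdot p$ we write
\[ I_\psi(v):=\int\chi\,d|v|+\int\xi\cdot dv, \qquad \dd(v,v'):=\sup_\psi|I_\psi(v)-I_\psi(v')|, \]
where the supremum runs over $1$-Lipschitz $\chi:\R^n\to\R$ and $\xi:\R^n\to\R^n$ bounded by $1$. Thus $\dd(v,v')$ is the sum of the bounded Lipschitz norms of $|v|-|v'|$ and $v-v'$. By a cutoff and a mollification, to estimate $\dd$ it suffices to consider smooth $\chi,\xi$ supported in $2B$ with $C^1$ norms at most $C$. We call such $\psi$ \emph{admissible}.

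The next lemma reduces a perturbation of the datum to a nearly optimal competitor for a fixed datum.

\begin{lemma}\label{lem:red}
Let $f,f'$ be data and $\kappa=\|f-f'\|$. Let $m'$ be an optimal flow and $u'$ a potential for $f'$. Then, relative to $f$, we have $\delta(u')\le2\kappa$, and there is a flow $v$ for $f$ with $\delta(v)\le2\kappa$ and $\dd(v,m')\le2\kappa$.
\end{lemma}

\begin{proof}
We have $\int u'\,df\ge\|f'\|-\kappa\ge\|f\|-2\kappa$. Take $v=m'+k$, where $k$ is an optimal flow for $f-f'$. Then $|k|(B)=\kappa$ and $|v|(B)\le\|f'\|+\kappa\le\|f\|+2\kappa$.
\end{proof}

\subsection{Transport rays}

Given a potential $u$, we put
\[ E(x,y):=|x-y|-u(x)+u(y)\ge0,\qquad \theta(x,y):=\frac{y-x}{|y-x|}. \]
The function $E$ satisfies the triangle inequality and is additive along oriented segments. In particular, it does not increase when we pass to a subsegment. A \emph{transport ray} is a maximal oriented segment on which $E$ vanishes. If $E(x,y)=0$, $x\ne y$ and $u$ is differentiable at $x$, then $\theta(x,y)=-\nabla u(x)$.

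If $f=\mu-\nu$ and $\pi$ is a plan from $\mu$ to $\nu$, then $\int E\,d\pi=\int|x-y|\,d\pi-\|f\|$. For admissible $\psi$ we set $c_\psi(x,x):=0$ and
\[ c_\psi(x,y):=\int_0^{|x-y|}\psi(x+t\theta,\theta)\,dt,\qquad\theta=\theta(x,y). \]

We will use the following form of Smirnov's decomposition.

\begin{theorem}[Decomposition into curves, {\cite[\S4.2]{Sa}}]\label{th:smi}
Let $\mu,\nu$ be probability measures on $B$ and let $v$ be a flow for $\mu-\nu$. There is a probability measure $Q$ on rectifiable curves in $B$, whose initial and final points have laws $\mu$ and $\nu$, with the following property. The measure $v_Q$ defined by $\int\xi\cdot dv_Q=\int\big(\int_\gamma\xi\big)\,dQ(\gamma)$ has as total variation the $Q$-average of arclength, and
\[ |v-v_Q|(B)+|v_Q|(B)=|v|(B). \]
\end{theorem}

\begin{lemma}\label{lem:plan}
In this situation, if $\delta(v)\le\delta\le1$, there is a plan $\pi$ from $\mu$ to $\nu$ such that, for all admissible $\psi$,
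\[ \int E\,d\pi\le\delta,\qquad \Big|I_\psi(v)-\int c_\psi\,d\pi\Big|\le C\sqrt\delta. \]
\end{lemma}

\begin{proof}
Let $\pi$ be the law under $Q$ of the endpoints $(x,y)$. Write the length of $\gamma$ as $|x-y|+a(\gamma)$. The nonnegative numbers $|v-v_Q|(B)$, $\int a\,dQ$ and $\int E\,d\pi$ add up to $\delta(v)$.

Parametrize $\gamma$ by arclength and let $\theta=\theta(x,y)$. Then $\int|\dot\gamma-\theta|^2dt=2a$. Since $|x-y|\le2$, it follows that $\int_0^{|x-y|}|\dot\gamma-\theta|\,dt\le2\sqrt a$, and that $|\gamma(t)-x-t\theta|\le2\sqrt a$ for $t\le|x-y|$. Hence
\[ \Big|\int\psi(\gamma,\dot\gamma)\,dt-c_\psi(x,y)\Big|\le C(\sqrt a+a). \]
This also holds if $x=y$. Integration with respect to $Q$ gives the claim.
\end{proof}

\subsection{Gradient flows}

\begin{theorem}[Semiconvex gradient flows, see \cite{Br}]\label{th:gf}
Let $U:\R^n\to\R$ be $1$-Lipschitz, with $U+|\cdot|^2/(2r)$ convex. For each $z$ there is a unique $1$-Lipschitz curve $(z_t)_{t\ge0}$ with $z_0=z$ such that, for a.e.\ $t$,
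\begin{equation}\label{eq:sub}
\dot z_t\cdot(z_t-y)\le U(y)-U(z_t)+\frac{|z_t-y|^2}{2r}\qquad\text{for all }y\in\R^n.
\end{equation}
The maps $z\mapsto z_t$ form a semigroup and satisfy $|z_t-z'_t|\le e^{t/r}|z-z'|$.
\end{theorem}

\section{Stability for integrable data}

For a datum $f\in L^1$, extended by zero outside $B$, put
\[ \omega_f(t):=\sup_{|h|\le t}\|f(\cdot+h)-f\|_{L^1(\R^n)}. \]
By subadditivity, $\omega_f(at)\le(1+a)\omega_f(t)$. Since $\omega_f(2)=2\|f\|_{L^1}$, we obtain
\begin{equation}\label{eq:low}
\eps\|f\|\le\eps\|f\|_{L^1}\le2\omega_f(\eps)\qquad(0<\eps\le1).
\end{equation}

Let $\rho$ be the probability density on $\R^n$ proportional to $\exp(-\sqrt{1+|z|^2})$. It is smooth and even, and $|\nabla\rho|\le\rho$. We write $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$ and $w_\eps=w*\rho_\eps$. We first estimate the cost of smoothing.

\begin{lemma}\label{lem:cost}
For every $1$-Lipschitz $w$ we have $\int(w-w_\eps)f\,dz\le C\eps\,\omega_f(\eps)$.
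\end{lemma}

\begin{proof}
For $h\in\R^n$, a change of variables gives
\begin{align*}
\int\big(2w-w(\cdot+h)-w(\cdot-h)\big)f\,dz
&=\int\big(w(\cdot+h)-w\big)\big(f(\cdot+h)-f\big)\,dz\\
&\le|h|\,\omega_f(|h|).
\end{align*}
For $h=\eps y$ the right side is at most $|y|(1+|y|)\,\eps\,\omega_f(\eps)$. We integrate against $\rho(y)\,dy$ and use that $\rho$ is even.
\end{proof}

For a unit vector $\theta$, put $q_w(z,\theta):=1+\theta\cdot\nabla w_\eps(z)\in[0,2]$. The essential point of the next lemma is that the Hessian in the direction $\theta$ is controlled by $q_w$ itself, and not merely by its square root.

\begin{lemma}\label{lem:q}
For every $1$-Lipschitz $w$ and every unit vector $\theta$,
\begin{gather}
|\theta+\nabla w_\eps|^2\le|\theta+\nabla w|^2*\rho_\eps\le2q_w(\cdot,\theta),\label{eq:q1}\\
|(\nabla^2w_\eps)\theta|=|\nabla_zq_w(\cdot,\theta)|\le q_w(\cdot,\theta)/\eps.\label{eq:q2}
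\end{gather}
\end{lemma}

\begin{proof}
We have $q_w(\cdot,\theta)=(1+\theta\cdot\nabla w)*\rho_\eps$ and $|\theta+\nabla w|^2\le2(1+\theta\cdot\nabla w)$ a.e. Jensen's inequality gives \eqref{eq:q1}. Since $1+\theta\cdot\nabla w\ge0$ and $|\nabla\rho_\eps|\le\rho_\eps/\eps$, we get \eqref{eq:q2}.
\end{proof}

\begin{proposition}\label{pr:key}
Let $f$ be any datum, with potential $u$ and optimal flow $m$. Put $\eta(\eps):=\int(u-u_\eps)\,df\ge0$. For every flow $v$ for $f$ and every $\eps\in(0,1]$,
\[ \dd(v,m)\le C\Big(\eps\|f\|+\frac{\delta(v)+\eta(\eps)}{\eps}\Big). \]
\end{proposition}

\begin{proof}
Write $v=\theta|v|$ with $|\theta(z)|=1$, and put $q(z)=q_u(z,\theta(z))$. Testing $v$ against $u_\eps$ yields
\begin{equation}\label{eq:intq}
\int q\,d|v|=|v|(B)-\int u_\eps\,df=\delta(v)+\eta(\eps).
\end{equation}
Fix an admissible $\psi$ and define
\[ \Phi(z,p):=\int_0^3\psi(z+tp,p)\,dt,\qquad b:=-\nabla u_\eps,\qquad\varphi(z):=\Phi(z,b(z)). \]
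The function $\varphi$ is smooth and does not depend on $v$. We have $|b|\le1$, and the first derivatives of $\Phi$ are bounded by $C$ for $|p|\le1$. Moreover
\[ b\cdot\nabla_z\Phi(z,b)=\psi(z+3b,b)-\psi(z,b). \]
For $z\in B$ we have $|z+3\theta|\ge2$, so $\psi(z+3\theta,\theta)=0$. Therefore
\[ |\theta\cdot\nabla_z\Phi(z,b)+\psi(z,\theta)|\le C|\theta-b|. \]
By the chain rule and Lemma \ref{lem:q},
\[ |\theta\cdot\nabla\varphi+\psi(z,\theta)|\le C|\theta-b|+C|(\nabla^2u_\eps)\theta|\le C\Big(\sqrt q+\frac q\eps\Big)\le C\Big(\eps+\frac q\eps\Big). \]
We integrate with respect to $|v|$ and use \eqref{eq:intq} to find
\[ \Big|I_\psi(v)-\int\varphi\,df\Big|\le C\Big(\eps\|f\|+\frac{\delta(v)+\eta(\eps)}\eps\Big). \]
The same inequality holds for $m$, with the same $\varphi$. Subtracting completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Integrable data]\label{th:main}
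Let $f\in L^1$ be a datum, with optimal flow $m$ and potential $u$. For every $\eps\in(0,1]$ the following hold.
\begin{enumerate}[{\rm (i)}]
\item Every flow $v$ for $f$ satisfies $\dd(v,m)\le C\big(\omega_f(\eps)+\delta(v)/\eps\big)$.
\item Every $1$-Lipschitz function $w$ satisfies
\[ \int|\nabla u-\nabla w|^2|f|\,dz\le C\big(\omega_f(\eps)+\delta(w)/\eps\big). \]
\item Let $f'$ be an arbitrary datum, with optimal flow $m'$ and potential $u'$, and let $\kappa=\|f-f'\|$. Then
\[ \dd(m,m')+\int|\nabla u-\nabla u'|^2|f|\,dz\le C\Big(\omega_f(\eps)+\frac\kappa\eps\Big). \]
\end{enumerate}
In particular, if $\omega_f(t)\le At^s$ for all $t>0$ and $\kappa\le1$, the left side in {\rm (iii)} is at most $C(1+A)\kappa^{s/(1+s)}$. For $f\in BV(\R^n)$ this holds with $s=1$ and $A=|Df|(\R^n)$.
\end{theorem}

\begin{proof}
(i) This follows from Proposition \ref{pr:key}, Lemma \ref{lem:cost} and \eqref{eq:low}.

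(ii) Put $\Omega=\omega_f(\eps)+\delta(w)/\eps$, and let $\pi$ be an optimal plan from $f_+$ to $f_-$. It gives no mass to the diagonal. As $t\mapsto t_\pm$ is $1$-Lipschitz,
\begin{equation}\label{eq:moll}
\|f_\pm*\rho_\eps-f_\pm\|_{L^1}\le C\omega_f(\eps).
\end{equation}

We first show that little mass travels a short distance. Let $g_\pm\le f_\pm$ be the marginals of the restriction of $\pi$ to $\{|x-y|<\eps\}$. On this set $\rho_\eps(\cdot-x)\le3\rho_\eps(\cdot-y)$, so
\[ g_+*\rho_\eps\le3\min\{f_+*\rho_\eps,\ f_-*\rho_\eps\}. \]
Since $\min\{f_+,f_-\}=0$, integration and \eqref{eq:moll} give
\begin{equation}\label{eq:short}
\pi(\{|x-y|<\eps\})\le C\omega_f(\eps).
\end{equation}

Next, with $\theta=\theta(x,y)$, Lemma \ref{lem:cost} shows that
\[ \int\!\!\int_0^{|x-y|}q_w(x+t\theta,\theta)\,dt\,d\pi=\|f\|-\int w_\eps f\,dz\le C\eps\Omega. \]
If $|x-y|\ge\eps$, then \eqref{eq:q2} implies that the inner integral is at least $\frac\eps3\max\{q_w(x,\theta),q_w(y,\theta)\}$. Together with \eqref{eq:short} and $q_w\le2$, this yields
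\[ \int\big(q_w(x,\theta)+q_w(y,\theta)\big)\,d\pi\le C\Omega. \]
The same holds with $u$ in place of $w$, because $\delta(u)=0$.

Let $D=|\nabla u-\nabla w|^2$. By \eqref{eq:q1} we have $D*\rho_\eps\le4q_u(\cdot,\theta)+4q_w(\cdot,\theta)$ for every $\theta$. Hence
\[ \int D\,(|f|*\rho_\eps)\,dz=\int(D*\rho_\eps)|f|\,dz\le C\Omega. \]
As $D\le4$, \eqref{eq:moll} allows us to replace $|f|*\rho_\eps$ by $|f|$.

(iii) We combine (i) and (ii) with Lemma \ref{lem:red}. For the last assertion take $\eps=\kappa^{1/(1+s)}$, or let $\eps\to0$ if $\kappa=0$.
\end{proof}

\begin{remark}
(a) Taking $\delta(v)=0$ and $\eps\to0$ in (i) recovers the uniqueness of the transport density for integrable data \cite{Am,FM}.

(b) Part (i) gives a rate for the $p$-Laplace approximation of Evans--Gangbo \cite{EG}, taken here with Neumann condition on $B$. Let $f\in BV\cap L^\infty$ and $p\ge2$. The flux $v_p=-|\nabla u_p|^{p-2}\nabla u_p$ is the flow for $f$ of least $L^{p/(p-1)}$ norm. Since $m\in L^\infty$ (see \cite[\S4.3]{Sa}), H\"older's inequality gives
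\[ \|v_p\|_{L^1}\le\|m\|_{L^1}^{1-1/p}\big(|B|\,\|m\|_{L^\infty}\big)^{1/p}. \]
Thus $\delta(v_p)=O(1/p)$ and $\dd(v_p,m)=O(p^{-1/2})$.
\end{remark}

\section{Stability for singular targets}

In this section $f=\mu-\nu$, where $\mu,\nu$ are probability measures on $B$ and $\mu\le M\,dx$. We fix a potential $u$ with $|u|\le1$ and an optimal flow $m$. If $\nu$ has atoms, $\eta(\eps)$ can be of order $\eps$, and Proposition \ref{pr:key} gives no information. We therefore treat the two ends of a ray differently. At the source, nearly optimal directions are nearly unique.

\begin{lemma}\label{lem:dir}
For $r\in(0,2]$ there is a Borel map $\Theta_r:B\to B$ with the following property. For every $\eps>0$ there is $\beta\ge0$ with $\int_B\beta\,dx\le C\eps^2/r$ such that, for a.e.\ $x\in B$ and all unit vectors $\theta$,
\[ \eps|\theta-\Theta_r(x)|\le E(x,x+r\theta)+\beta(x). \]
\end{lemma}

\begin{proof}
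Let $g(x):=\min_y\{u(y)+\frac{|x-y|^2}{2r}+\frac r2\}$. Then $g$ is $1$-Lipschitz, $g\ge u$, and $|x|^2/(2r)-g$ is convex. Put $\Theta_r=-\nabla g$ where $g$ is differentiable, and $\Theta_r=0$ elsewhere. At a point $x$ of differentiability,
\[ R_x(h):=\frac{|h|^2}{2r}-g(x+h)+g(x)-\Theta_r(x)\cdot h \]
is convex and nonnegative in $h$. The choice $y=x+r\theta$ shows that
\[ g(x+h)\le u(x)+E(x,x+r\theta)-\theta\cdot h+\frac{|h|^2}{2r}. \]
Hence $(\theta-\Theta_r(x))\cdot h\le E(x,x+r\theta)+R_x(h)$.

Let $t=\sqrt n\,\eps$. The ball $\eps B$ lies in the convex hull of the points $\pm te_i$. So for $|h|\le\eps$ we have $R_x(h)\le\beta(x)$, where
\begin{align*}
\beta(x)&:=\sum_i\big(R_x(te_i)+R_x(-te_i)\big)\\
&\phantom{:}=\frac{nt^2}r-\sum_i\big(g(x+te_i)+g(x-te_i)-2g(x)\big).
\end{align*}
As $g$ is $1$-Lipschitz, the integral of the $i$-th second difference over $x_i\in[-1,1]$ has absolute value at most $2t^2$. Thus $\int_{[-1,1]^n}\beta\,dx\le C\eps^2/r$. Maximizing over $|h|\le\eps$ gives the claim.
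\end{proof}

At the target many rays may end at one point, and a primitive must take the same value there along all of them. We achieve this by continuing the rays past their endpoints with a gradient flow.

\begin{lemma}\label{lem:prim}
Let $r\in(0,1]$ and let $\psi$ be admissible. There is a $C_r$-Lipschitz function $\varphi$ on $\R^n$ such that, for $x,y\in B$ with $|x-y|\ge r$ and $\theta=\theta(x,y)$,
\[ |c_\psi(x+r\theta,y)-\varphi(x+r\theta)+\varphi(y)|\le C_r\sqrt{E(x,y)}. \]
\end{lemma}

\begin{proof}
Put $U(z):=\max_x\{u(x)-\frac{|x-z|^2}{2r}-\frac r2\}$. Then $u-\frac12\le U\le u$, and Theorem \ref{th:gf} applies to $U$. Define
\[ L_z(t):=t+U(z_t)-U(z),\qquad \varphi(z):=\int_0^\infty\big(1-L_z(t)\big)_+\,\psi(z_t,\dot z_t)\,dt. \]
Since $L_z(t)\ge\max\{0,t-3\}$, the weight takes values in $[0,1]$ and vanishes for $t\ge4$. It is $2$-Lipschitz in $t$ and $C_r$-Lipschitz in $z$.

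If $\gamma,\gamma'$ are $1$-Lipschitz curves on $[0,T]$ with $T\le4$, and $k:[0,T]\to[0,1]$ is $2$-Lipschitz, then
\begin{equation}\label{eq:curves}
\Big|\int_0^Tk\,\big(\psi(\gamma,\dot\gamma)-\psi(\gamma',\dot\gamma')\big)\,dt\Big|\le C\max|\gamma-\gamma'|.
\end{equation}
Indeed, the only term requiring an argument is $\int k\,\xi(\gamma)\cdot(\dot\gamma-\dot\gamma')\,dt$, which we integrate by parts. It follows that $\varphi$ is $C_r$-Lipschitz.

Now let $z=x+r\theta$, $T=|x-y|-r$ and $E=E(x,y)\le4$. For $0\le t\le T$ put $\gamma_t=z+t\theta$ and $d_t=z_t-\gamma_t$. We use the point $\gamma_t-r\theta\in[x,y]$ in the definition of $U$. Since $u(\gamma_t-r\theta)\ge u(\gamma_t)+r-E$, we get
\begin{equation}\label{eq:Ulow}
U(z_t)\ge u(\gamma_t)-E-\theta\cdot d_t-\frac{|d_t|^2}{2r}.
\end{equation}
Combining this with \eqref{eq:sub} at the point $\gamma_t$ and with $U\le u$ gives
\[ \frac12\frac d{dt}|d_t|^2=\dot z_t\cdot d_t-\theta\cdot d_t\le E+\frac{|d_t|^2}r. \]
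As $d_0=0$, we conclude that $|d_t|\le C_r\sqrt E$ on $[0,T]$. By \eqref{eq:Ulow} at $t=0$,
\[ L_z(t)\le t+u(\gamma_t)+|d_t|-u(z)+E\le2E+|d_t|\le C_r\sqrt E\qquad(0\le t\le T). \]

We split the integral defining $\varphi(z)$ at $T$. By the last two estimates and \eqref{eq:curves}, the first part is within $C_r\sqrt E$ of $c_\psi(z,y)$. Since $L_z(T+t)=L_z(T)+L_{z_T}(t)$, the second part is within $C_r\sqrt E$ of $\varphi(z_T)$. Finally $|\varphi(z_T)-\varphi(y)|\le C_r|d_T|$.
\end{proof}

\begin{theorem}[Disjoint supports]\label{th:sep}
Assume that $\mu\le M\,dx$ and $\dist(\supp\mu,\supp\nu)\ge\ell>0$.
\begin{enumerate}[{\rm (i)}]
\item Every flow $v$ for $f$ with $\delta(v)\le1$ satisfies $\dd(v,m)\le C_{M,\ell}\sqrt{\delta(v)}$. If $m'$ is an optimal flow for any datum $f'$ with $\|f-f'\|\le1/2$, then
\[ \dd(m,m')\le C_{M,\ell}\|f-f'\|^{1/2}. \]
\item If $\nu'$ is any probability measure on $B$ and $u'$ is a potential for $\mu-\nu'$, then
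\[ \int|\nabla u-\nabla u'|\,d\mu\le C_{M,\ell}\,W_1(\nu,\nu')^{1/2}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=\ell/2\le1$.

(i) Let $\delta(v)\le\delta\le1$ with $\delta>0$. Take $\pi$ from Lemma \ref{lem:plan} and $\varphi$ from Lemma \ref{lem:prim}. The function
\[ \Phi(x,p):=\int_0^r\psi(x+tp,p)\,dt+\varphi(x+rp) \]
is $C_r$-Lipschitz in $p\in B$. So for $\pi$-a.e.\ $(x,y)$,
\[ |c_\psi(x,y)-\Phi(x,\Theta_r(x))+\varphi(y)|\le C_r\big(\sqrt{E(x,y)}+|\theta(x,y)-\Theta_r(x)|\big). \]
By Lemma \ref{lem:dir} with $\eps=\sqrt\delta$, the $\pi$-integral of the right side is at most $C_{M,\ell}\sqrt\delta$. Hence $I_\psi(v)$ is within $C_{M,\ell}\sqrt\delta$ of
\[ \int\Phi(x,\Theta_r(x))\,d\mu-\int\varphi\,d\nu, \]
and so is $I_\psi(m)$. This proves the first claim. The second follows from Lemma \ref{lem:red}.

(ii) Let $\kappa=W_1(\nu,\nu')\le2$ and let $\pi'$ be an optimal plan from $\mu$ to $\nu'$. With $E$ still defined by $u$, we have
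\[ \int E\,d\pi'=W_1(\mu,\nu')-\int u\,d(\mu-\nu')\le2\kappa \]
and
\[ \pi'(\{|x-y|<r\})\le\nu'(\{\dist(\cdot,\supp\nu)\ge r\})\le\kappa/r. \]
For $\pi'$-a.e.\ remaining pair, $\theta(x,y)=-\nabla u'(x)$. Lemma \ref{lem:dir} gives
\[ \int|\nabla u'+\Theta_r|\,d\mu\le\frac{2\kappa}r+\frac{2\kappa}\eps+\frac{CM\eps}r\qquad(\eps>0). \]
The case $\nu'=\nu$, $u'=u$, $\eps\to0$ shows that $\Theta_r=-\nabla u$ holds $\mu$-a.e. Optimizing in $\eps$ finishes the proof.
\end{proof}

Without separation the rays can be arbitrarily short, while $C_r$ grows exponentially in $1/r$. A construction level by level still gives a modulus that is uniform in the target.

\begin{theorem}[Arbitrary targets]\label{th:all}
Assume only that $\mu\le M\,dx$, and let $0<\delta\le e^{-3}$. If $v$ is a flow for $f$ with $\delta(v)\le\delta$, or an optimal flow for a datum $f'$ with $\|f-f'\|\le\delta/2$, then
\[ \dd(v,m)\le C_M\,\frac{\log\log(1/\delta)}{\log(1/\delta)}. \]
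\end{theorem}

\begin{proof}
By Lemma \ref{lem:red} it is enough to treat the first case. Since $\dd(v,m)\le10$, we may assume that $\delta$ is small. Put $T=\log(1/\delta)$, $\lambda=\sqrt\delta$ and $h=1/T$.

We begin by removing a small set of sources. For each of the at most $CT^2$ pairs $(r,s)$ of powers of $2$ in $[\lambda/2,2]$, apply Lemma \ref{lem:dir} with $\eps=\sqrt{rs/T^3}$. Then $\mu(\{\beta>s\})\le CM/T^3$. For a.e.\ other $x$, the inequality $E(x,x+r\theta)\le s$ implies $r|\theta-\Theta_r(x)|^2\le4T^3s$. Rounding $r$ down and $s$ up, we find a set $X\subset B$ with $\mu(B\setminus X)\le CM/T$ such that
\begin{equation}\label{eq:good}
r|\theta-\theta'|^2\le CT^3\big(\lambda+E(x,x+r\theta)+E(x,x+r\theta')\big)
\end{equation}
for all $x\in X$, $r\in(0,2]$ and unit vectors $\theta,\theta'$. The inequality is trivial if $r<\lambda$ or if the bracket exceeds $2$.

Next we define the primitive. For $a\in u(B)$ and $p\in B$ with $u(p)>a$, let $z_a(p)$ be a point of $B\cap\{u\le a\}$ nearest to $p$, chosen measurably in $(a,p)$. Then $u(z_a(p))=a$. Put $\theta_a(p)=\theta(p,z_a(p))$ and
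\[ \Lambda_a(p):=E(p,z_a(p))=\min\{E(p,z)\mid z\in B,\ u(z)=a\}. \]
Let $\zeta(t)$ be $1$ for $t\le\lambda$, $0$ for $t\ge\sqrt\lambda$, and affine in $\log t$ in between, so that its slope in $\log t$ is $-4/T$. For admissible $\psi$ set
\[ \varphi_a(p):=\zeta(\Lambda_a(p))\,\psi(z_a(p),\theta_a(p)),\qquad\varphi:=\int_{u(B)}\varphi_a\,da, \]
where $\varphi_a(p):=0$ if $u(p)\le a$. We claim that
\begin{equation}\label{eq:claim}
|c_\psi(x,y)-\varphi(x)+\varphi(y)|\le\frac{C\log T}T\qquad\text{if }x\in X,\ y\in B,\ E(x,y)\le\lambda.
\end{equation}
We may assume $r=|x-y|>0$, and we write $\theta=\theta(x,y)$. Note that $r-\lambda\le u(x)-u(y)\le r$. The levels $a$ within $h$ of $u(x)$ or $u(y)$ contribute $O(h)$ to $\varphi(x)-\varphi(y)$, and the levels above both contribute nothing. Two ranges remain.

Suppose first that $u(y)+h<a<u(x)-h$, and put $t=u(x)-a$. The segment $[x,y]$ meets $\{u=a\}$, so $\Lambda_a(x)\le\lambda$ and $t\le|x-z_a(x)|\le t+\lambda$. By \eqref{eq:good} at scale $h$, we have $|\theta-\theta_a(x)|\le CT^2\sqrt\lambda$. Hence
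\[ \varphi_a(x)-\varphi_a(y)=\psi(x+t\theta,\theta)+O(h). \]
These values of $t$ fill $(0,r)$ up to a set of length at most $3h$. So this range contributes $c_\psi(x,y)+O(h)$.

Suppose next that $a<\min\{u(x),u(y)\}-h$. Put $z=z_a(x)$, $z'=z_a(y)$ and $R=|x-z|\le2$. Then $R-r\ge h-\lambda\ge h/2$ and
\[ |y-z|^2=(R-r)^2+rR\,|\theta-\theta_a(x)|^2. \]
Using $u(y)\ge u(x)-r$ and then \eqref{eq:good} at scale $r$, we obtain
\[ \Lambda_a(y)\le E(y,z)\le\Lambda_a(x)+2Tr|\theta-\theta_a(x)|^2\le CT^4(\Lambda_a(x)+\lambda). \]
On the other hand, $\Lambda_a(x)\le E(x,z')\le\lambda+\Lambda_a(y)$. These two bounds give
\[ |\zeta(\Lambda_a(x))-\zeta(\Lambda_a(y))|\le C\log T/T. \]
If $\zeta(\Lambda_a(y))\neq0$, then $E(x,z)\le E(x,z')\le2\sqrt\lambda$. Thus $|x-z|$ and $|x-z'|$ differ by at most $2\sqrt\lambda$. With $\theta'=\theta(x,z')$, \eqref{eq:good} at scale $h$ yields
\[ |\theta_a(x)-\theta'|+|z-z'|\le CT^2\lambda^{1/4}. \]
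Since $|y-z'|\ge h$, we also have
\[ \frac h2|\theta_a(y)-\theta'|^2\le|y-z'|-\theta'\cdot(z'-y)\le|x-y|+|y-z'|-|x-z'|\le2\sqrt\lambda, \]
where the last step uses $E(x,y)+E(y,z')\le2\sqrt\lambda$. So the values of $\psi$ in $\varphi_a(x)$ and $\varphi_a(y)$ differ by $O(h)$. In either case $|\varphi_a(x)-\varphi_a(y)|\le C\log T/T$, and \eqref{eq:claim} follows.

Finally let $\pi$ be given by Lemma \ref{lem:plan}. The pairs not covered by \eqref{eq:claim} have mass at most $CM/T+\delta/\lambda$, and $c_\psi$ and $\varphi$ are bounded by $C$. Hence
\[ \Big|I_\psi(v)-\int\varphi\,df\Big|\le C_M\frac{\log T}T. \]
The same holds for $m$ with the same $\varphi$, which proves the theorem.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{th:all} holds with a power of $\delta$. Our results also give no rate for a particular selection of optimal map, such as the one that is monotone on each ray.
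\end{remark}

\begin{appendices}
\section{}

We show here that the exponents in Theorems \ref{th:main} and \ref{th:sep} cannot be improved. The examples lie in a fixed bounded set and can be rescaled into $B$.

\begin{proposition}\label{pr:sharp}
For each $s\in(0,1]$ there is a datum $f$ with $\omega_f(t)=O(t^s)$, with optimal flow $m$ and potential $u$, having the following property. There is $c>0$ such that for all small $a>0$ one can find a datum $f_a$, an optimal flow $m_a$ and a potential $u_a$ with
\[ \|f-f_a\|=O(a^{1+s}),\qquad\dd(m,m_a)\ge ca^s,\qquad\int|\nabla u-\nabla u_a|^2|f|\,dx\ge ca^s. \]
For $s=1$, a multiple of $f$ satisfies the assumptions of Theorem \ref{th:sep}.
\end{proposition}

\begin{proof}
Let $A=\{1<|x_1|+|x_2|<2\}\times(0,1)^{n-2}$ and $G(t)=\min\{t,1/4\}^s$. Define
\[ u=\frac{|x_1|-|x_2|}{\sqrt2},\qquad\sigma=G(\min\{|x_1|,|x_2|\})\,1_A,\qquad m=-\sigma\nabla u. \]
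The field $m$ is tangent to $\partial A$ and vanishes on $\{x_1x_2=0\}$. Hence
\[ f:=\dv m=2^{-1/2}\big(G'(|x_2|)-G'(|x_1|)\big)1_A. \]
Let $N_t=\{\min\{|x_1|,|x_2|\}<t\}$. The mass of $|f|$ in $N_t$ is comparable to $t^s$, and the total variation of $f$ outside $N_t$ is $O(t^{s-1})$. So $\omega_f(t)=O(t^s)$. For $s=1$ the functions $f_\pm$ are bounded and have disjoint supports. Mollifying $u$ in the definition of a flow gives $\int uf=\int\sigma$, so $m$ is optimal and $u$ is a potential.

The field
\[ k=-\sgn(x_1x_2)\,1_A\nabla u=2^{-1/2}\,1_A\,(-\sgn x_2,\sgn x_1,0,\dots,0) \]
circulates around $A$ and is divergence free. For $a<1/4$ put
\[ m_a=(m+a^sk)\,1_{\R^n\setminus N_a},\qquad f_a=\dv m_a,\qquad u_a=\frac{(|x_1|-a)_+-(|x_2|-a)_+}{\sqrt2}. \]
Then $f_a$ is a finite measure and $m_a=-\sigma_a\nabla u_a$, where
\[ \sigma_a=\big(\sigma+a^s\sgn(x_1x_2)\big)1_{A\setminus N_a}\ge0. \]
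As before, $m_a$ is optimal and $u_a$ is a potential for $f_a$.

The field $(m+a^sk)1_{N_a}$ is a flow for $f-f_a$, and its mass is $O(a^{1+s})$. On the other hand,
\[ \int x_1x_2\,(\sigma_a-\sigma)\,dx=a^s\int_{A\setminus N_a}|x_1x_2|\,dx\ge ca^s, \]
so the lower bound holds already for the transport densities. Testing against $(-x_2,x_1,0,\dots,0)$ gives it for the flows as well. Finally $|\nabla u-\nabla u_a|^2=1/2$ a.e.\ on $A\cap N_a$, which gives the last inequality.
\end{proof}

\begin{proposition}
The exponent $1/2$ in Theorem \ref{th:sep}{\rm (ii)} is optimal, even for targets with two atoms.
\end{proposition}

\begin{proof}
Let $\mu$ be Lebesgue measure on $[0,1]\times[-\frac12,\frac12]^{n-1}$ and let $y=3e_1$. For small $a>0$, let $y_0$ and $y_1$ be the reflections of $y$ in the hyperplanes $\{x_1=a\}$ and $\{x_1=a(1+x_2)\}$. Each hyperplane cuts off mass $a$ from the cube. Hence $u_i=\min\{|\cdot-y|,|\cdot-y_i|\}$ is a potential for the target $\nu_i=(1-a)\delta_y+a\delta_{y_i}$. Both targets are at distance at least $1$ from the cube.

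Since $|y_0-y_1|\le Ca$, we have $W_1(\nu_0,\nu_1)\le Ca^2$. The part of the cube between the two hyperplanes has measure $a/4$. On it, $\partial_1u_0$ and $\partial_1u_1$ have opposite signs and are bounded away from zero. Thus $\int|\nabla u_0-\nabla u_1|\,d\mu\ge a/C$.
\end{proof}
\end{appendices}

\end{document}
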